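\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Ll}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of uniqueness and Lagrangianity\\ for locally integrable solutions of the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016 Caravenna and Crippa announced that locally integrable solutions of the continuity equation are unique and Lagrangian when the vector field is continuous, of class $L^1_tW^{1,p}_x$ with $p>1$, and has bounded divergence. This is known to be false for small $p$, and we show that it fails for every finite $p$ in every dimension $n\ge2$. We give an elementary proof of the corrected statements, in which either the gradient of the field has space-time integrability larger than $n$, or almost all forward-backward integral curves are trivial. The proof encloses almost every trajectory in thin Lipschitz barriers with bounded material derivative.
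\end{abstract}

\section{Introduction and statement of the results}

This note concerns the Cauchy problem
\begin{equation}\label{e:CE}
\partial_tu+\diver(bu)=0\quad\text{in }[0,T)\times\R^n,\qquad u(0,\cdot)=u_0\in L^1_\loc(\R^n),
\end{equation}
for solutions $u\in L^1_\loc([0,T]\times\R^n)$ of arbitrary sign. We ask whether $u$ must be \emph{Lagrangian}, that is, carried by the flow of $b$. For some $1\le p\le\infty$, the field satisfies the DiPerna--Lions conditions
\begin{equation}\label{e:DPL}
\begin{gathered}
b\in L^1([0,T];W^{1,p}_\loc(\R^n;\R^n)),\qquad \diver b\in L^1([0,T];L^\infty(\R^n)),\\
\frac{|b|}{1+|x|}\in L^1([0,T];L^1(\R^n))+L^1([0,T];L^\infty(\R^n)).
\end{gathered}
\end{equation}
The theory of \cite{DPL} gives uniqueness in $L^\infty_tL^{p'}_x$, with $p'$ the conjugate exponent. To reach $L^1_\loc$, Caravenna and Crippa \cite{CC1} added the condition
\begin{equation}\label{e:cont}
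\text{on compact sets, $b$ is bounded and $b(t,\cdot)$ has a modulus of continuity independent of $t$.}
\end{equation}
(Local boundedness is tacit in \cite{CC1}. It makes $bu$ locally integrable.) Their Theorem~1.1 claims that, under \eqref{e:DPL} and \eqref{e:cont} with $p>1$, problem \eqref{e:CE} has a unique solution, and that this solution is Lagrangian and renormalized.

\emph{That statement is false, so it cannot be proved at full strength.} Modena and Sz\'ekelyhidi \cite{MS} found counterexamples for $p<n-1$, as the authors acknowledge in \cite{CC2}. Bru\`e, Colombo and Kumar \cite{BCK} give counterexamples in $C_tW^{1,p}_x$ for all $p<n$. Theorem~\ref{t:counter} below shows that no finite $p$ is enough.

Two corrections are known. The first involves \emph{forward-backward integral curves}, namely Lipschitz curves $(\tau,\xi)$ in $[0,T]\times\R^n$ with $\xi'=\tau'\,b(\tau,\xi)$ a.e. Such a curve is \emph{trivial} if its image lies in the graph of an integral curve of $b$. The conclusion is proved in \cite[Theorem~1.1 and Remark~1.3]{CC2} under the additional assumption that these curves are trivial for almost every initial point.

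The second correction asks for $b\in L^\infty_tW^{1,p}_x$ with $p>n$, the model case singled out in \cite[Remark~1.2]{CC1}. For signed solutions this case was settled very recently, on the torus, by Colombo and Sorella \cite{CS} and, for divergence-free fields, by Huysmans \cite{H}.

We give one short proof that covers both corrections and the classical Lipschitz case.

\begin{theorem}\label{t:main}
Let $b$ satisfy \eqref{e:DPL}, \eqref{e:cont} and one of the following conditions:
\begin{enumerate}
\item[(a)] $Db\in L^q_\loc([0,T]\times\R^n)$ for some $q>n$;
\item[(b)] for a.e.\ $y\in\R^n$, all forward-backward integral curves starting at $(0,y)$ are trivial;
\item[(c)] $p=\infty$.
\end{enumerate}
Then \eqref{e:CE} has at most one solution $u\in L^1_\loc([0,T]\times\R^n)$, and any such solution is Lagrangian and renormalized. If $X$ denotes the regular Lagrangian flow of $b$, a solution exists if and only if
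\begin{equation}\label{e:exist}
\int_0^T\!\!\int_{\{y\,:\,|X(t,y)|\le N\}}|u_0(y)|\,dy\,dt<\infty\qquad\text{for every }N.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:counter}
Let $n\ge2$ and $1\le p<\infty$. There is a bounded divergence-free field $b$ satisfying \eqref{e:DPL} and \eqref{e:cont} for which \eqref{e:CE} has a nonzero solution $u\in L^1_\loc([0,T]\times\R^n)$ with $u_0=0$.
\end{theorem}

\begin{remark}
If $b\in L^\infty([0,T];W^{1,p}_\loc)$ with $p>n$, then both \eqref{e:cont} and (a) hold. If $n=1$, then \eqref{e:DPL} implies (c). Hence the uniqueness claimed in \cite{CC1} holds exactly when $n=1$ or $p=\infty$. By \cite{BCK}, condition (a) cannot be relaxed to any $q<n$. We do not treat $q=n$; see \cite[Remark~1.2]{CS}.
\end{remark}

\begin{remark}
Condition \eqref{e:exist} holds for $u_0\in L^1+L^\infty$. By Gronwall's lemma it holds for every $u_0\in L^1_\loc$ if $|b|/(1+|x|)\in L^1_tL^\infty_x$. It cannot be dropped in general. Let $n=T=2$, $a=1+x_1^2$ and $H=x_2\,a\,\chi(x_2a^2)$, where $\chi\in C^\infty_c(\R)$ equals $1$ near $0$. The field $b=(-\partial_2H,\partial_1H)$ is smooth, integrable and divergence-free, and it equals $(-a,0)$ on the $x_1$-axis. The trajectory from $(k,0)$ thus reaches the origin at time $\arctan k<2$. A datum that is large enough on small balls around the points $(k,0)$, $k\in\mathbb N$, violates \eqref{e:exist}.
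\end{remark}

The idea of the proof of Theorem~\ref{t:main} is as follows. We surround almost every trajectory by arbitrarily thin cutoff functions, which we call barriers. Their material derivative stays bounded, but it need not be small. A maximum of finitely many barriers approximates the indicator function of a compact flow tube, and its material derivative is supported in a shell whose measure tends to zero. So every integrable solution conserves its mass in the tube. In case (a) the barriers come from one inf-convolution and one Gronwall estimate.

Let us compare this with the earlier proofs. The one in \cite{CC1,CC2} needs the Lusin--Lipschitz estimate of \cite{CDL} and a directional Lipschitz extension theorem. The one in \cite{CS} uses a Smirnov-type decomposition of the solution, the evolution of an optimal matching cost, and a packing estimate. The one in \cite{H} mollifies the field at a variable scale determined by the solution, and controls the error by weighted estimates involving the maximal function. None of these tools is used here: beyond the existence of the flow, case (a) needs only Morrey's inequality and basic measure theory. On the other hand, \cite{CS,H} also find the sharp range for solutions with higher integrability, and \cite{H} reaches the time exponent $n$. We do not recover those results.

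Several ingredients come from, or already appear in, earlier work. The compact flow tubes and the penalized distance of \S\ref{s:bc} are from \cite{CC1,CC2}. Transporting a radial test function by a Lipschitz approximation of the field, with its gradient placed on a set of good radii, is the central device of \cite{H}. What differs here is the approximation, which does not depend on the solution and reduces the choice of radii to Fubini's theorem, and the covering argument of \S\ref{s:proof}. One-sided Lipschitz estimates for the field are used in \cite{CC2,BCD}, and barriers are akin to the cylinders of approximate flow of \cite{BB}. The counterexample combines the concentrated shear flows of \cite{MS} with concentration in time, as in \cite{CL}.

In \S\ref{s:prelim} we fix the notation and state the barrier lemma. We deduce Theorem~\ref{t:main} from it in \S\ref{s:proof} and prove it in \S\ref{s:barriers}. Theorem~\ref{t:counter} is proved in \S\ref{s:counter}, which is independent of the rest.

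\section{Preliminaries}\label{s:prelim}

We take $b$ Borel and, after changing it on a null set of times, assume that \eqref{e:cont} holds for every $t$. We write $|A|$ for the Lebesgue measure of a set $A$, and
\[
\D\varphi:=\partial_t\varphi+b\cdot\nabla\varphi .
\]
A solution of \eqref{e:CE} is a function $u\in L^1_\loc([0,T]\times\R^n)$ such that
\begin{equation}\label{e:weak}
\iint u\,\D\varphi\,dx\,dt=-\int u_0\,\varphi(0,\cdot)\,dx
\end{equation}
for all Lipschitz $\varphi$ with compact support in $[0,T)\times\R^n$. By mollification it is equivalent to use smooth $\varphi$.

We use the following standard facts \cite{DPL,AMB,AC}. Under \eqref{e:DPL} there is a Borel map $X:[0,T]\times\R^n\to\R^n$, the regular Lagrangian flow, such that $\gamma_y:=X(\cdot,y)$ is an integral curve of $b$ starting at $y$ for a.e.\ $y$, and
\begin{equation}\label{e:rho}
X(t,\cdot)_\#\Ll^n=\rho(t,\cdot)\Ll^n,\qquad C^{-1}\le\rho\le C .
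\end{equation}
Moreover, for a.e.\ $(t,y)$,
\begin{equation}\label{e:R}
\rho(t,X(t,y))=R(t,y):=\exp\Big(-\int_0^t\diver b(s,X(s,y))\,ds\Big).
\end{equation}
The chain rule along trajectories shows that $\rho$ solves \eqref{e:CE} with datum $1$. A solution $u$ is \emph{Lagrangian} if
\begin{equation}\label{e:lagr}
u(t,X(t,y))=u_0(y)R(t,y)\qquad\text{for a.e.\ }(t,y).
\end{equation}
It is \emph{renormalized} if, whenever $\beta\in C^1(\R)$ and both $\beta(s)$ and $s\beta'(s)$ are bounded,
\begin{equation}\label{e:ren}
\partial_t\beta(u)+\diver(b\beta(u))=\big(\beta(u)-u\beta'(u)\big)\diver b,\qquad \beta(u)(0,\cdot)=\beta(u_0).
\end{equation}

\begin{definition}
Let $\gamma_y$ be an integral curve, with graph $\Gamma_y\subset[0,T]\times\R^n$. An \emph{$M$-barrier of width $r$} for $y$ is a Lipschitz function $\varphi:[0,T]\times\R^n\to[0,1]$ such that
\[
\varphi=1\ \text{on }\Gamma_y,\qquad \varphi(t,x)=0\ \text{if }|x-\gamma_y(t)|\ge r,\qquad |\D\varphi|\le M\ \text{a.e.}
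\]
\end{definition}

\begin{lemma}[Barriers]\label{l:barrier}
Under the assumptions of Theorem~\ref{t:main}, there are measurable sets $G_m$, $m\in\mathbb N$, covering almost all of $\R^n$, and constants $M_m$, such that every $y\in G_m$ has $M_m$-barriers of arbitrarily small width.
\end{lemma}

\section{Proof of Theorem~\ref{t:main}: conservation of mass in flow tubes}\label{s:proof}

Let $u$ be a solution of \eqref{e:CE}.

\paragraph{Step 0.} By Lemma~\ref{l:barrier} and Lusin's theorem, almost all of $\R^n$ is covered by countably many compact sets $K_0$ with two properties. The map $y\mapsto\gamma_y$ is continuous from $K_0$ to $C([0,T];\R^n)$, and, for some $M=M(K_0)$, every $y\in K_0$ has $M$-barriers of arbitrarily small width. We fix such a $K_0$ and a compact set $K\subset K_0$. The tube
\[
Z:=\bigcup_{y\in K}\Gamma_y
\]
is compact. We denote by $Z(t)$ its section at time $t$, so that $Z(0)=K$, and by $Z_r$ its closed $r$-neighbourhood.

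\paragraph{Step 1.} Given $r>0$, choose an $M$-barrier $\varphi_y$ of width $r$ for each $y\in K$. The set of $y'\in K$ such that $\varphi_y>1/2$ on $\Gamma_{y'}$ is open in $K$ and contains $y$. Finitely many of these sets cover $K$, say those of $y_1,\dots,y_k$. Put
\[
\psi_r:=\min\big\{1,\ 2\max_i\varphi_{y_i}\big\}.
\]
This Lipschitz function equals $1$ on $Z$ and $0$ outside $Z_r$. The space-time gradients of two Lipschitz functions agree a.e.\ on the set where the functions agree. Therefore
\[
|\D\psi_r|\le 2M\,\mathbf 1_{Z_r\setminus Z}\qquad\text{a.e.}
\]

\paragraph{Step 2.} Test \eqref{e:weak} with $\theta(t)\psi_r(t,x)$, where $\theta\in C^1_c([0,T))$:
\[
\Big|\iint\theta'u\,\psi_r\,dx\,dt+\theta(0)\int u_0\,\psi_r(0,\cdot)\,dx\Big|\le2M\|\theta\|_\infty\iint_{Z_r\setminus Z}|u|\,dx\,dt .
\]
As $r\downarrow0$, the right-hand side tends to $0$ and $\psi_r\to\mathbf 1_Z$ pointwise. Since $\theta$ is arbitrary,
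\begin{equation}\label{e:mass}
\int_{Z(t)}u(t,x)\,dx=\int_Ku_0(y)\,dy\qquad\text{for a.e.\ }t .
\end{equation}

\paragraph{Step 3.} Applied to the solution $\rho$, identity \eqref{e:mass} says that $X(t,\cdot)^{-1}(Z(t))$ has measure $|K|$ for a.e.\ $t$. This set contains $K$, so it equals $K$ up to a null set. By \eqref{e:rho} and \eqref{e:R} we can then rewrite \eqref{e:mass} as
\[
\int_K\frac{u(t,X(t,y))}{R(t,y)}\,dy=\int_Ku_0(y)\,dy\qquad\text{for a.e.\ }t .
\]
Letting $K$ run over the intersections of $K_0$ with closed rational cubes, we obtain \eqref{e:lagr}. Since $\rho>0$, formula \eqref{e:lagr} determines $u$ almost everywhere, which proves uniqueness.

\paragraph{Step 4.} Set $U=u_0R$. By \eqref{e:R}, for a.e.\ $y$,
\[
\partial_t\frac{\beta(U)}{R}=\frac{\beta(U)-U\beta'(U)}{R}\,\diver b(t,X(t,y)).
\]
Multiply by $\varphi(t,X(t,y))$, where $\varphi$ is a smooth test function, integrate by parts in $t$, and integrate in $y$. Since $X(t,\cdot)$ pushes $R^{-1}dy$ forward to $dx$, the result is \eqref{e:ren}.

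Finally, by \eqref{e:lagr} the integral in \eqref{e:exist} equals $\int_0^T\!\int_{B_N}|u|$, so \eqref{e:exist} is necessary for existence. Conversely, if \eqref{e:exist} holds, then $X(t,\cdot)_\#(u_0\Ll^n)$ has a density in $L^1_\loc([0,T]\times\R^n)$. This density satisfies \eqref{e:weak}, by the chain rule along trajectories. \qed

\section{Proof of Lemma~\ref{l:barrier}: construction of the barriers}\label{s:barriers}

\subsection{Case (a)}

Lowering $q$ if necessary, we assume $n<q<n+1$ and set $\kappa:=n+1-q\in(0,1)$. We first work at unit scale around a trajectory at rest. The constants below do not depend on the Lipschitz constant of the field.

\begin{lemma}\label{l:model}
Let $v:[0,T]\times B_8\to\R^n$ be measurable in $t$ and Lipschitz in $x$, uniformly in $t$. Suppose that $v(t,0)=0$ and $\int_0^T\!\int_{B_8}|Dv|^q\le E$, with $E>0$. Then there is a Lipschitz function $\varphi:[0,T]\times\R^n\to[0,1]$, vanishing for $|x|\ge4$, such that $\varphi(t,0)=1$ and, almost everywhere,
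\[
|\nabla\varphi|\le4,\qquad|\partial_t\varphi+v\cdot\nabla\varphi|\le C(n,q)\,E^{1/(q-1)} .
\]
\end{lemma}

\begin{proof}
\emph{Approximation of the field.} Let $F(x)=|x|^{-\kappa}x$. If $|x|\ge|x'|$ and $x\ne0$, then
\begin{equation}\label{e:F}
(1-\kappa)|x|^{-\kappa}|x-x'|\le|F(x)-F(x')|\le2|x|^{-\kappa}|x-x'| .
\end{equation}
For the lower bound, integrate $DF(z)\ge(1-\kappa)|z|^{-\kappa}I$ along the segment from $x'$ to $x$. For the upper bound, use $|x'|\,(|x'|^{-\kappa}-|x|^{-\kappa})\le|x|^{-\kappa}(|x|-|x'|)$.

Let $\mu_t$ be the measure $|Dv(t,z)|^q\,dz$ on $B_8$. Define a pseudodistance and a potential on $\R^n$ by
\[
d_t(x,x'):=\int|F(x-z)-F(x'-z)|\,d\mu_t(z),\qquad w_t(x):=\int|x-z|^{-\kappa}\,d\mu_t(z).
\]
The potential is bounded, and \eqref{e:F} gives $d_t(x,x')\le2w_t(x)|x-x'|$.

For $x,x'\in B_4$, let $B\subset B_8$ be the ball with diameter $[x,x']$. Points of $B$ lie within distance $|x-x'|$ of both $x$ and $x'$, and $q-n=1-\kappa$. So Morrey's inequality and \eqref{e:F} give
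\[
|v(t,x)-v(t,x')|^q\le C|x-x'|^{q-n}\mu_t(B)\le C_1d_t(x,x'),
\]
with $C_1=C_1(n,q)$. Since $a\le\delta+\delta^{1-q}a^q$ for $a\ge0$ and $\delta>0$, it follows that
\[
|v(t,x)-v(t,x')|\le\delta+C_1\delta^{1-q}d_t(x,x')\qquad\text{for }x,x'\in B_4 .
\]
For a $\delta$ to be chosen below and $x\in\R^n$, define componentwise
\[
V_i(t,x):=\inf_{x'\in B_4}\big\{v_i(t,x')+C_1\delta^{1-q}d_t(x,x')\big\},\qquad\tilde v(t,x):=V(t,x)-V(t,0).
\]
The infimum may be taken over rational points, so $V$ is measurable. Each $V_i(t,\cdot)$ is $C_1\delta^{1-q}$-Lipschitz for $d_t$, and $|V_i-v_i|\le\delta$ on $B_4$. With $A:=2\sqrt n\,C_1\delta^{1-q}$ we obtain
\begin{equation}\label{e:approx}
|\tilde v-v|\le2\sqrt n\,\delta\ \text{ on }B_4,\qquad|\tilde v(t,x)-\tilde v(t,x')|\le A\,w_t(x)\,|x-x'|\ \text{ for all }x,x'\in\R^n .
\end{equation}
In particular, $\tilde v$ has a classical flow $\Phi_t$ with $\Phi_t(0)=0$, and the map $(t,y)\mapsto(t,\Phi_t(y))$ is a locally bi-Lipschitz homeomorphism. Put $\sigma(t,x):=|\Phi_t^{-1}(x)|$.

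\smallskip
\emph{Choice of good radii.} For $0<s<1$ let
\[
h(s):=A\int_0^T\!\!\int|\sigma(t,z)-s|^{-\kappa}\,d\mu_t(z)\,dt .
\]
Since $\kappa<1$, Fubini's theorem gives $\int_0^1h\le2AE/(1-\kappa)$. We choose $\delta=C(n,q)E^{1/(q-1)}$ so that this bound equals $1/8$. Then there is a compact set $S\subset(0,1)$ with $|S|\ge1/2$ on which $h\le1/2$.

Fix $y$ with $|y|=s\in S$, and set $L(t):=\exp\big(A\int_0^tw_\tau(\Phi_\tau(y))\,d\tau\big)\ge1$. By \eqref{e:approx} and Gronwall's lemma,
\begin{equation}\label{e:bilip}
L(t)^{-1}|y-y'|\le|\Phi_t(y)-\Phi_t(y')|\le L(t)|y-y'|\qquad\text{for all }y'\in\R^n .
\end{equation}
Taking $y'=\Phi_t^{-1}(z)$, we get
\begin{equation}\label{e:sigma}
|\sigma(t,z)-s|\le L(t)\,|z-\Phi_t(y)|\qquad\text{for all }z\in\R^n .
\end{equation}
We insert this in the definition of $w_t$ and use $L^\kappa\le L$:
\[
-\Big(\frac1L\Big)'=\frac{A\,w_t(\Phi_t(y))}{L}\le A\int|\sigma(t,z)-s|^{-\kappa}\,d\mu_t(z).
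\]
Integration in time gives $1-1/L(t)\le h(s)\le1/2$. Hence $L\le2$ on $[0,T]$.

\smallskip
\emph{The barrier.} Let $\chi(s):=|S\cap(s,\infty)|/|S|$ and $\varphi:=\chi\circ\sigma$. Then $\varphi$ is locally Lipschitz, $0\le\varphi\le1$ and $\varphi(t,0)=1$.

Suppose that $\varphi(t,x)>0$. Then $y':=\Phi_t^{-1}(x)$ satisfies $|y'|<s$ for some $s\in S$. Choose $y$ with $|y|=s$ and $|y-y'|\le s$. By \eqref{e:bilip},
\[
|x|\le|\Phi_t(y')-\Phi_t(y)|+|\Phi_t(y)-\Phi_t(0)|\le4s<4 .
\]
Thus $\varphi$ vanishes for $|x|\ge4$ and is globally Lipschitz.

The function $\chi$ is $2$-Lipschitz and locally constant outside $S$. So $\nabla\varphi=0$ where $\sigma\notin S$, while \eqref{e:sigma} gives $|\nabla\varphi|\le4$ a.e.\ where $\sigma\in S$. Finally, $\varphi$ is constant along the flow of $\tilde v$. Hence, by \eqref{e:approx},
\[
|\partial_t\varphi+v\cdot\nabla\varphi|=|(v-\tilde v)\cdot\nabla\varphi|\le8\sqrt n\,\delta\qquad\text{a.e.}\qedhere
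\]
\end{proof}

We now rescale around the trajectories of $b$. Set
\[
E_r(y):=r^{-n}\int_0^T\!\!\int_{B_{9r}(\gamma_y(t))}|Db|^q\,dx\,dt .
\]
For $r\le1/9$, Fubini's theorem and \eqref{e:rho} give
\[
\int_{\{y\,:\,\sup_t|\gamma_y(t)|\le N\}}E_r(y)\,dy\le C\int_0^T\!\!\int_{B_{N+1}}|Db|^q\,dx\,dt<\infty .
\]
Let $G_m$ be the set of $y$ such that $\gamma_y$ is an integral curve and $\liminf_{j}E_{1/j}(y)<m$. By Fatou's lemma these sets cover almost all of $\R^n$.

Let $y\in G_m$, write $\gamma=\gamma_y$, and take an arbitrarily small $r$ with $E_r(y)<m$. By \eqref{e:cont}, a spatial mollification $b^\varepsilon$ at a small enough scale $\varepsilon\le r$ satisfies $|b^\varepsilon-b|\le r$ for $|x-\gamma(t)|\le8r$. The field
\[
v(t,x):=\frac{b^\varepsilon(t,\gamma(t)+rx)-b^\varepsilon(t,\gamma(t))}{r}
\]
satisfies the assumptions of Lemma~\ref{l:model} with $E=m$. Let $\varphi$ be the resulting function, and put $\hat\varphi(t,x):=\varphi\big(t,(x-\gamma(t))/r\big)$. Then
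\[
\D\hat\varphi=\partial_t\varphi+\frac{b(t,x)-b(t,\gamma(t))}{r}\cdot\nabla\varphi\qquad\text{a.e.},
\]
where the derivatives of $\varphi$ are evaluated at $(t,(x-\gamma(t))/r)$. On the support of $\hat\varphi$, the coefficient of $\nabla\varphi$ differs from the value of $v$ at that point by at most $2$. So $\hat\varphi$ is an $M_m$-barrier of width $4r$, with $M_m=C(n,q)\,m^{1/(q-1)}+8$. This proves Lemma~\ref{l:barrier} in case (a). \qed

\subsection{Cases (b) and (c)}\label{s:bc}

We construct $1$-barriers of every width $r$ for almost every $y$. Fix $y$ and $r$. Multiplying $b$ by a cutoff function equal to $1$ on the tube $\mathcal N:=\{|x-\gamma_y(t)|\le r\}$, we may assume that $b$ has compact support.

In case (c), the inverse $Y(t,x)$ of the classical flow is Lipschitz. For small $\varepsilon$, the function $(1-|Y-y|/\varepsilon)_+$ is a $0$-barrier of width $r$.

Consider case (b), with $y$ as in the assumption. Every forward-backward curve in $\mathcal N$ that starts on $\Gamma_y$ stays on $\Gamma_y$. Indeed, we can run along $\Gamma_y$ from time $0$ to time $T$, come back to the starting point of the curve, and then follow it. The resulting curve is trivial, so its image has only one point at each time.

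For $k\in\mathbb N$, let $f_k(t,x)$ be the infimum of the cost
\[
\int_0^1\big(|\tau'|+k\,|\xi'-\tau'b(\tau,\xi)|\big)\,ds
\]
over Lipschitz curves $(\tau,\xi)$ in $[0,T]\times\R^n$ that join $\Gamma_y$ to $(t,x)$. Then $f_k=0$ on $\Gamma_y$, and comparison with segments shows that $f_k$ is Lipschitz. If $t$ is a Lebesgue point of $b(\cdot,x)$, then by \eqref{e:cont} the segment from $(t,x)$ to $(t+h,x+hb(t,x))$ costs $|h|+o(h)$ in either direction. Hence $|\D f_k|\le1$ a.e. It remains to find $k$ such that $f_k\ge1$ where $|x-\gamma_y(t)|\ge r$, for then $(1-f_k)_+$ is the required barrier.

Suppose there is no such $k$. Then for every $k$ there is a curve $(\tau_k,\xi_k)$ in $\mathcal N$, of cost less than $1$, from $\Gamma_y$ to the set $\{|x-\gamma_y(t)|=r\}$. These curves have bounded length. After reparametrization with constant speed, a subsequence converges uniformly to a Lipschitz curve $(\tau,\xi)$ in $\mathcal N$ joining the same two sets. For every $s$,
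\[
\int_0^s\tau_k'\,b(\tau_k,\xi_k)\longrightarrow\int_0^s\tau'\,b(\tau,\xi).
\]
To see this, replace $\xi_k$ and $\xi$ by one step function that is uniformly close to $\xi$. By \eqref{e:cont} and $\int|\tau_k'|\le1$, the error is uniformly small for large $k$. On each step $[s_1,s_2]$, with value $x$, the integral becomes $\int_{\tau_k(s_1)}^{\tau_k(s_2)}b(t,x)\,dt$, which converges to the corresponding integral for $\tau$.

Since $\int|\xi_k'-\tau_k'b(\tau_k,\xi_k)|\le1/k$, we conclude that $\xi'=\tau'b(\tau,\xi)$. Thus $(\tau,\xi)$ is a forward-backward curve that leaves $\Gamma_y$, a contradiction. \qed

\section{Proof of Theorem~\ref{t:counter}: failure of uniqueness for every finite $p$}\label{s:counter}

It is enough to work on $[0,1]\times\Tt^2$. We can then extend periodically, rescale time and add dummy variables; a bounded field satisfies the growth condition in \eqref{e:DPL}.

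Call $(b,u)$ a \emph{broken solution} if $[0,1]$ splits into finitely many intervals with the following properties.
\begin{itemize}
\item On each interval, $b$ is smooth, autonomous and divergence-free, and $u$ solves the continuity equation and is smooth up to the endpoints.
\item At each interior endpoint, either $u$ is continuous, or $b$ vanishes on both adjacent intervals and $u$ jumps by $\partial_jg$, with $g$ smooth and $j\in\{1,2\}$.
\end{itemize}
The \emph{defect} is the sum of $\|g\|_{L^1}$ over the jumps. If $u$ vanishes near $t=0$, then for every test function
\begin{equation}\label{e:defect}
\Big|\iint u\,(\partial_t\varphi+b\cdot\nabla\varphi)\Big|\le\text{defect}\cdot\|\nabla\varphi\|_\infty .
\end{equation}

\begin{lemma}\label{l:step}
Suppose that a broken solution jumps by $\partial_jg$ at time $t_0$, and let $\delta,\eta>0$. There is a broken solution that differs from it only for $|t-t_0|<\eta$, and in which this jump is replaced by jumps of total defect at most $\eta$. The change in $b$ is at most $C\delta$ in $L^\infty$, with $C$ an absolute constant, and at most $\eta$ in $L^1_tW^{1,p}_x$. The change in $u$ is at most $\|g\|_{L^1}/\delta+\eta$ in $L^1_{t,x}$.
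\end{lemma}

\begin{proof}
By symmetry we take $j=1$. Near $t_0$ we have $b=0$, and $u$ equals a function $f(x)$ before $t_0$ and $f+\partial_1g$ after $t_0$.

Fix $\zeta\in C_c^\infty((0,1))$ with $\int(\zeta')^2=1$. For a large integer $k$, let $\zeta_k$ and $\omega_k$ be the $1/k$-periodic functions of $x_2$ that equal $\zeta(k^2x_2)$ and $\zeta'(k^2x_2)$ on $[0,1/k)$. In the sense of measures, $k\omega_k^2\rightharpoonup1$ and $k|\omega_k|\rightharpoonup\|\zeta'\|_{L^1}\le1$. Set
\[
\tau:=\frac{\log k}{k^2},\qquad w:=\delta\omega_k,\qquad\Theta:=\frac{\zeta_k}{k\delta\tau},\qquad\theta:=\Theta'=\frac{k\omega_k}{\delta\tau}.
\]
Then $\tau w\theta=k\omega_k^2$, $\ \tau\|\theta\|_{L^1}\le1/\delta$ and $\|\Theta\|_{L^1}\le C/(\delta\log k)\to0$. On $(t_0,t_0+\tau)$ we replace $(b,u)$ by the exact solution
\[
b=(w,0),\qquad u(t,x)=f_-\big(x_1-(t-t_0)w,\,x_2\big),\qquad f_-:=f-\partial_2(g\Theta)=f-g\theta-\Theta\,\partial_2g .
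\]
The new piece of $b$ is bounded by $C\delta$. Its norm in $L^1_tW^{1,p}_x$ is at most $C\delta\tau k^{2-1/p}=C\delta k^{-1/p}\log k\to0$. The change in $u$ is at most $\tau\|g\theta\|_{L^1}+o(1)\le\|g\|_{L^1}/\delta+o(1)$ in $L^1_{t,x}$.

The jump at $t_0$ is now $-\partial_2(g\Theta)$, and $\|g\Theta\|_{L^1}\to0$. Let $f_+$ be the value of $u$ just before $t_0+\tau$. Taylor expansion in $x_1$ gives, with errors measured in $L^1(\Tt^2)$,
\[
f_+=f-g\theta+\tau w\theta\,\partial_1g+o(1)=f-\partial_2(g\Theta)+k\omega_k^2\,\partial_1g+o(1).
\]
The jump at $t_0+\tau$ is therefore
\[
f+\partial_1g-f_+=\partial_2(g\Theta)+h_k,\qquad h_k=(1-k\omega_k^2)\,\partial_1g+o(1).
\]
The functions $h_k$ are smooth and have zero mean, because $f_+$ and $f$ have the same mean. They are bounded in $L^1$ and tend to $0$ in the sense of measures. Write $h_k=\diver\nabla\Delta^{-1}h_k$. The operator $\nabla\Delta^{-1}$ is convolution with an integrable kernel. Approximating this kernel in $L^1$ by smooth ones, we see that $\|\nabla\Delta^{-1}h_k\|_{L^1}\to0$.

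So each of the two new jumps has the form $\partial_1g_1+\partial_2g_2$, with $g_1,g_2$ smooth and tending to $0$ in $L^1$. Fix $k$ large. Each jump has $b=0$ on one side. We replace it by the two jumps $\partial_1g_1$ and $\partial_2g_2$, placed at distinct nearby times on that side. This changes $u$ by as little as we wish in $L^1_{t,x}$ and yields the required broken solution.
\end{proof}

Start from $b^0=0$ and $u^0=\mathbf 1_{\{t>1/2\}}\partial_1g$, where $g$ is smooth, $\partial_1g\not\equiv0$ and $\|g\|_{L^1}\le1$. Suppose that $(b^m,u^m)$ has defect at most $4^{-m}$, with all its jumps in $(1/4,3/4)$. Apply Lemma~\ref{l:step} at each jump, with $\delta=2^{-m}$ and with $\eta$ so small that the modifications take place in disjoint subintervals of $(1/4,3/4)$. For $\eta$ small enough we obtain $(b^{m+1},u^{m+1})$ with defect at most $4^{-m-1}$ and
\[
\|b^{m+1}-b^m\|_{L^\infty}+\|b^{m+1}-b^m\|_{L^1_tW^{1,p}_x}+\|u^{m+1}-u^m\|_{L^1_{t,x}}\le C\,2^{-m}.
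\]
The limit $b$ is bounded and divergence-free, and it belongs to $L^1_tW^{1,p}_x$. It satisfies \eqref{e:cont}, being a uniform limit of fields that are Lipschitz in $x$ uniformly in $t$. Since $u^m\to u$ in $L^1$ and $b^m\to b$ uniformly, \eqref{e:defect} shows that $u$ solves \eqref{e:CE} with $u_0=0$. Finally, $u=\partial_1g\not\equiv0$ for $t>3/4$. \qed

\end{document}
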